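\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\begin{document}

\begin{center}
{\large\bf The Accuracy of the Semi-classical Potential\\ for the Prime Numbers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
An inequality is derived for the distance between a semi-classical well and an explicit potential whose bound states are exactly a given finite sequence. For the primes below a cutoff $\Lambda$, the root-mean-square distance from Mussardo's potential has growth exponent $\Theta$, the supremum of the real parts of the zeros of $\zeta(s)$. No other potential with the same levels has a smaller exponent. The Riemann hypothesis is therefore equivalent to an error $\Lambda^{1/2+o(1)}$ in the semi-classical formula. A criterion on spectral gaps shows, unconditionally, that the exact potential is rough on the scale of the de Broglie wavelength.
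\end{abstract}

Seen from a distance, the primes form a very regular sequence, and their counting function $\pi(E)$ follows ${\rm Li}(E)=\int_2^E dt/\ln t$ closely. Seen from nearby, they are erratic, with gaps that exceed any fixed multiple of the average. The size of $\pi-{\rm Li}$ is governed by the number
\[
\Theta=\sup\{{\rm Re}\,s:\ \zeta(s)=0\}\in[\tfrac12,1],
\]
and the Riemann hypothesis is the statement $\Theta=\frac12$.

Quantum mechanics has a potential for each of these two views. Mussardo \cite{Mu} argued that a sequence growing more slowly than $n^2$ can be the spectrum of $H=-d^2/dx^2+V(x)$ (we set $\hbar^2/2m=1$). He obtained a potential for the primes by inverting the semi-classical quantization rule, and truncated it at an energy $\Lambda$ to design a primality test. For the density $1/\ln E$, his truncated potential is the even function $W_\Lambda$ given by
\begin{equation}\label{W}
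X(v)=\int_2^v\frac{dE}{\ln E\,\sqrt{v-E}},\qquad W_\Lambda(X(v))=\min(v,\Lambda).
\end{equation}
Its half-width is $L=X(\Lambda)$.\footnote{Ref.~\cite{Mu} also keeps the further terms of Riemann's series. With the lower limit at $2$, they add $O(E^{-1/2})$ to the density and $O(1)$ to $X$. By (\ref{LM}) they change $W_\Lambda$ by $O(\sqrt\Lambda\ln^2\Lambda)$, so Theorem 1(a) holds for the full series too.} The second potential is the even reflectionless one \cite{KM,Sch,RGC}, which we call $V_\Lambda$ and write down in (\ref{V}). Its bound states are exactly the primes below $\Lambda$. Numerical studies \cite{vZH,Se,SZH} found that exact prime potentials oscillate about the semi-classical one and look fractal, and small cases have been realized optically \cite{CMT}. We know of no earlier proof that $V_\Lambda$ and $W_\Lambda$ are close.

How far, then, is the semi-classical potential from an exact one? Let ${\cal V}_\Lambda$ be the set of real $V$, with $V-\Lambda\in L^2(\R)$, whose spectrum below $\Lambda$ is the set of primes below $\Lambda$. Put
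\[
\delta(V)=\Big(\frac1{2L}\int_\R (V-W_\Lambda)^2\,dx\Big)^{1/2}.
\]
We write $f\ll g$ for $f=O(g)$, and $\|\cdot\|$ for the $L^2$ norm of a function.

\begin{theorem}
There is $c>0$ such that, for every fixed $\varepsilon>0$:
\begin{itemize}
\item[(a)] $\delta(V_\Lambda)\ll\Lambda e^{-c\sqrt{\ln\Lambda}}$ and $\delta(V_\Lambda)\ll\Lambda^{\Theta+\varepsilon}$;
\item[(b)] there are arbitrarily large $\Lambda$ for which every $V\in{\cal V}_\Lambda$ has $\delta(V)\ge\Lambda^{\Theta-\varepsilon}$;
\item[(c)] for all large $\Lambda$, every $V\in{\cal V}_\Lambda$ has $\delta(V)\ge\Lambda^{1/2-\varepsilon}$.
\end{itemize}
In particular, the Riemann hypothesis holds if and only if $\delta(V_\Lambda)=\Lambda^{1/2+o(1)}$.
\end{theorem}

The theorem is unconditional. A recent preprint \cite{OAI} gives $\Theta\le7/8$, which turns (a) into a power saving, and a proof of $\Theta=1/2$ has been announced by Alp\"oge, as reported in \cite{Guo}. We have not checked these works and do not use them.

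Part (a) comes from an inequality valid for any finite sequence. Let $W$ be even and Lipschitz. Suppose that it increases strictly from $E_0$ to $\Lambda$ on $[0,L]$ and equals $\Lambda$ beyond $L$, and that $W'$ has finite total variation $M$ on $\R$. The semi-classical density of states is
\[
\rho(E)=\frac1\pi\int_0^L (E-W(y))_+^{-1/2}\,dy,\qquad E_0<E<\Lambda,
\]
where $t_+^a=0$ for $t\le0$. We assume that $\ln\rho$ extends continuously to $[E_0,\Lambda]$, with finite total variation $B$. Given levels $E_0\le E_1<\dots<E_N<\Lambda$, with $N\ge1$, we measure their irregularity by
\begin{equation}\label{Q}
\nu=\sum_j\delta_{E_j}-\rho(E)\,dE,\qquad Q=\sup\sum_k\nu(I_k)^2 .
\end{equation}
The supremum runs over finite families of disjoint intervals in $[E_0,\Lambda)$. Points count as intervals, so $Q\ge N$. Finally, let $D=\Lambda-E_0$, and choose $Z\ge2$ such that $\rho\le Z/D$ and $E_{j+1}-E_j\ge D/Z$ for $1\le j<N$.

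To write the exact potential, set $\kappa=\kappa(E)=\sqrt{\Lambda-E}$, $\kappa'=\kappa(E')$, $\kappa_j=\kappa(E_j)$, and
\[
K(E,E')=\ln\Big|\frac{\kappa+\kappa'}{\kappa-\kappa'}\Big|,\qquad
\Phi_x(t)=x\sum_jt_j\kappa_j-\frac14\sum_{i\ne j}t_it_jK(E_i,E_j).
\]
Then define
\begin{equation}\label{V}
V=\Lambda-2F'',\qquad F(x)=\ln\sum_{t\in\{\pm1\}^N}e^{\Phi_x(t)} .
\end{equation}
This is the potential of Kay and Moses \cite{KM}. Indeed, take $c_j^2=2\kappa_j\exp\sum_{i\neq j}K(E_i,E_j)$ and expand $\det\big(\delta_{ij}+c_ic_je^{-(\kappa_i+\kappa_j)x}/(\kappa_i+\kappa_j)\big)$ in principal minors, putting $t_j=-1$ on the indices of the minor. Cauchy's determinant formula shows that the logarithm of the result differs from $F$ by an affine function. Hence $V$ is even and smooth, $u=V-\Lambda$ decays exponentially, and the spectrum of $H$ is $\{E_1,\dots,E_N\}\cup[\Lambda,\infty)$. We shall use the trace identities \cite{ZF} and the standard pointwise bound \cite{Ma} for reflectionless potentials:
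\begin{equation}\label{trace}
\int u^2=\frac{16}3\sum_j\kappa_j^3,\qquad
\int(u'^2+2u^3)=-\frac{64}5\sum_j\kappa_j^5,\qquad -2\kappa_1^2\le u\le0 .
\end{equation}

\begin{theorem}
With an absolute constant $C$,
\begin{equation}\label{main}
\|V-W\|^2+D^{-1}\|V'\|^2\ \le\ C\,(1+B)^2\,M\,Q\,\ln Z .
\end{equation}
\end{theorem}

Two ideas in the proof are due to Lax and Levermore \cite{LL}: to replace the sum in (\ref{V}) by its largest term, and to pass from weak to strong convergence through the first identity in (\ref{trace}). They proved convergence when the levels obey the semi-classical rule. Error estimates for such regular levels, in the Zakharov--Shabat problem with analytic data, were obtained by Miller \cite{Mi}. Here the levels are arbitrary. The new point is that the terms linear in $\nu$ cancel exactly, and what remains is controlled by $Q$.

We begin by finding the smooth part of $F$. For $x\ge0$ and $E_0\le E<\Lambda$, put
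\[
m_x(E)=\frac1\pi\int_0^x(E-W(y))_+^{-1/2}dy,\qquad
g_x(E)=\int_0^x(W(y)-E)_+^{1/2}dy .
\]
Then $0\le m_x\le\rho$. Moreover $m_x=\rho$ for $E_0<E\le W(x)$, and $g_x=0$ for $E\ge W(x)$. We identify densities with measures and write $\langle\cdot,\cdot\rangle$ for integration over $[E_0,\Lambda)$. The elementary integral
\[
\frac1\pi\int_0^a\ln\Big|\frac{\kappa+k}{\kappa-k}\Big|\frac{k\,dk}{\sqrt{a^2-k^2}}
=\kappa-(\kappa^2-a^2)_+^{1/2}
\]
is checked by differentiating in $\kappa$. Taking $a^2=\Lambda-W(y)$ and integrating over $0<y<x$ gives
\begin{equation}\label{EL}
\tfrac12Km_x=x\kappa-g_x .
\end{equation}
Define $F_0(x)=\langle g_x,\rho\rangle+\frac14\langle m_x,Km_x\rangle$. Since $\langle g_x,\rho\rangle=\langle g_x,m_x\rangle$, eq.~(\ref{EL}) gives $2F_0=x\langle\kappa,m_x\rangle+\langle g_x,m_x\rangle$. From $\int_v^{v'}\sqrt{(v'-E)/(E-v)}\,dE=\frac\pi2(v'-v)$ we obtain
\[
\langle\kappa,m_x\rangle=\frac12\int_0^x(\Lambda-W(y))\,dy,\qquad
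\langle g_x,m_x\rangle=\frac12\int_0^x(x-2y)(\Lambda-W(y))\,dy .
\]
Therefore $F_0(x)=\frac12\int_0^x(x-y)(\Lambda-W(y))\,dy$, that is, $W=\Lambda-2F_0''$. Now write
\begin{equation}\label{split}
F=F_0+G+R,\qquad G(x)=\langle g_x,\nu\rangle ,
\end{equation}
and extend $F_0$, $G$ and $R$ as even functions. We claim that
\begin{equation}\label{R}
|R(x)|\ll(1+B)^2\,Q\ln Z\qquad(|x|\le L).
\end{equation}

By symmetry and continuity we may take $x>0$. Let $\eta=\sqrt D/Z^2$, and introduce the regularized kernel
\begin{equation}\label{Keta}
K_\eta=\frac12\ln\frac{(\kappa+\kappa')^2+\eta^2}{(\kappa-\kappa')^2+\eta^2}
=2\int_0^\infty\sin(\xi\kappa)\sin(\xi\kappa')\,e^{-\eta\xi}\,\frac{d\xi}\xi .
\end{equation}
The second form shows that $[f]=\langle f,K_\eta f\rangle^{1/2}$ is a seminorm on signed measures. On the diagonal $K_\eta\ll\ln Z$, and off it
\[
0\le K-K_\eta\le\tfrac12\ln\big(1+\eta^2/(\kappa-\kappa')^2\big).
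\]
At two distinct levels the right side is at most $2/Z^2$, because $|\kappa_i-\kappa_j|\ge\sqrt D/(2Z)$. Its integral in $\kappa'$ over $\R$ is $\pi\eta$, so that $0\le(K-K_\eta)m_x\le2\pi/Z$. Also $N\le Z+1$ and $\int m_x\le Z$. For $t\in[-1,1]^N$ and $\mu_t=\sum_jt_j\delta_{E_j}$, we may therefore use (\ref{EL}) and complete the square:
\begin{equation}\label{square}
\Phi_x(t)-F_0(x)-G(x)=-\sum_j(1-t_j)g_x(E_j)-\frac14[\mu_t-m_x]^2+O(N\ln Z).
\end{equation}
Both main terms on the right are non-positive. The sum in (\ref{V}) has $2^N$ terms, and so $R\le O(N\ln Z)$.

For the lower bound, note that $\Phi_x$ is affine in each $t_j$. Its maximum over the cube is thus attained at a vertex, and $F(x)\ge\Phi_x(t)$ for every $t\in[-1,1]^N$. Choose $t_j=b(E_j)$, where $b=m_x/\rho$ and $b(E_0)=1$. The first term on the right of (\ref{square}) then vanishes, and $\mu_t-m_x=b\nu$.

The function $b$ is continuous, takes values in $[0,1]$, and equals $1$ up to $W(x)$. Beyond $W(x)$ the function $m_x$ decreases, so for $W(x)\le E<E'$
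\[
b(E')-b(E)\le b(E')\big(1-\rho(E')/\rho(E)\big)\le|\ln\rho(E')-\ln\rho(E)| .
\]
The total variation of $b$ is therefore at most $1+2B$. Let $\nu_e$ be the restriction of $\nu$ to $[e,\Lambda)$. From $b\nu=\nu+\int\nu_e\,db(e)$ we get $[b\nu]\le(2+2B)\sup_e[\nu_e]$.

To estimate $[\nu_e]$, let $P(k)=\nu_e(\{E:\kappa(E)>|k|\})$. By (\ref{Keta}),
\[
[\nu_e]^2=\frac12\int_0^\infty\xi\,e^{-\eta\xi}\,|\widehat P(\xi)|^2\,d\xi .
\]
Since $|\widehat P|\le2\sqrt{DQ}$, the range $\xi\le D^{-1/2}$ contributes $O(Q)$. The definition of $Q$ gives $\sum_{n\in\mathbb Z}|P(k+nh+h)-P(k+nh)|^2\le3Q$ for $h>0$, and hence $\|P(\cdot+h)-P\|^2\le3Qh$. By Plancherel's theorem with $h=1/T$, the range $T\le\xi\le2T$ contributes $O(Qe^{-\eta T})$. Summing over $T=2^nD^{-1/2}$, $n\ge0$, we find $[\nu_e]^2\ll Q\ln Z$. This proves (\ref{R}).

We can now exhibit the cancellation. Put $w=W-\Lambda$ and $q=V-W=-2(G+R)''$. For $n=1,2$, integration by parts gives
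\[
\int_\R q\,w^n\,dx=4\int_0^LG'\,(w^n)'\,dx-2\int_\R R\,d(w^n)' .
\]
Here $G'(x)=\int(W(x)-E)_+^{1/2}\,d\nu(E)$. The substitution $v=W(x)$ evaluates the first integral on the right, with the result
\begin{equation}\label{lin}
\int qw=\frac83\langle\kappa^3,\nu\rangle-2\int R\,dw',\qquad
\int qw^2=-\frac{32}{15}\langle\kappa^5,\nu\rangle-2\int R\,d(w^2)' .
\end{equation}
The definition of $\rho$ gives $\int w^2=\frac{16}3\langle\kappa^3,\rho\rangle$ and $2\int w^3=-\frac{64}5\langle\kappa^5,\rho\rangle$. We subtract these from (\ref{trace}), and use $u^2-w^2=2qw+q^2$ and $u^3-w^3=3qw^2+q^2(u+2w)$. By (\ref{lin}) the moments of $\nu$ drop out, leaving
\begin{equation}\label{exact}
\|q\|^2=4\int R\,dw',\qquad \|V'\|^2=12\int R\,d(w^2)'-2\int q^2(u+2w)\,dx .
\end{equation}
The measures $dw'$ and $d(w^2)'$ are supported in $[-L,L]$, with total variations $M$ and at most $4DM$. Moreover $|u+2w|\le4D$. Theorem 2 follows from (\ref{R}) and (\ref{exact}).

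\medskip
We turn to the primes, for which $E_0=2$. Put $r=\sqrt{v-2}$ and $y=2+\lambda r^2$. Then (\ref{W}) becomes
\[
X=\int_0^1\frac r{\ln y}\,\frac{d\lambda}{\sqrt{1-\lambda}},\qquad
X_r=\int_0^1\frac{\ln y-2+4/y}{\ln^2y}\,\frac{d\lambda}{\sqrt{1-\lambda}} .
\]
The last numerator is at least $\ln4-1>0$ and is asymptotic to $\ln y$. Hence $X_r\gg1/\ln\Lambda$ for $v\le\Lambda$, and one more differentiation gives $|X_{rr}|\ll1/r$. Thus $W_\Lambda$ is well defined, and the $r$-derivative of $W_\Lambda'=2r/X_r$ is $O(\ln^2\Lambda)$. This, and dominated convergence in the formula for $X$, give
\begin{equation}\label{LM}
M\ll\sqrt\Lambda\,\ln^2\Lambda,\qquad X(v)\sim2\sqrt v/\ln v\quad(v\to\infty).
\end{equation}
Abel's inversion formula gives $\rho=1/\ln E$. So $B\ll\ln\ln\Lambda$, and we may take $Z=2\Lambda$. Theorem 2 yields
\begin{equation}\label{dQ}
\delta(V_\Lambda)^2\ll Q\,\ln^5\Lambda .
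\end{equation}
Now $Q\le\sup_I|\nu(I)|\cdot|\nu|([2,\Lambda))\ll\Lambda^2e^{-c'\sqrt{\ln\Lambda}}$ by the prime number theorem. This gives the first bound in Theorem 1(a), and also the second if $\Theta=1$.

Otherwise fix $\sigma\in(\Theta,1)$. We use a mean-square estimate for primes in short intervals of the type due to Selberg (see \cite{SV}). Let $\Delta=\pi-{\rm Li}$ on $[2,\infty)$ and $\Delta=0$ below $2$. For ${\rm Re}\,s>1$, the function $Y(s)=s\int_0^\infty\Delta(E)E^{-s-1}dE$ equals $\sum_pp^{-s}-\int_2^\infty E^{-s}dE/\ln E$, so that
\begin{equation}\label{Y}
Y'(s)=\frac{\zeta'}{\zeta}(s)+\frac{2^{1-s}}{s-1}+\sum_p\sum_{k\ge2}\frac{\ln p}{p^{ks}} .
\end{equation}
The poles at $s=1$ cancel, and the double sum converges for ${\rm Re}\,s>\frac12$. It is classical \cite{MV} that $\Delta(E)\ll E^{\Theta+\varepsilon}$, and that $\zeta'/\zeta(s)\ll\ln|{\rm Im}\,s|$ for ${\rm Re}\,s\ge\sigma$ and $|{\rm Im}\,s|\ge2$. The integral defining $Y$ therefore converges at $s=\sigma+i\tau$, where $Y\ll\ln(2+|\tau|)$. For $0<h\le1$, Plancherel's theorem gives
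\begin{equation}\label{ms}
\int_\R|\Delta(e^{y+h})-\Delta(e^y)|^2e^{-2\sigma y}dy
=\frac1{2\pi}\int_\R\Big|\frac{e^{hs}-1}s\,Y(s)\Big|^2d\tau\ll h\ln^2\frac2h .
\end{equation}

Call a {\em cell} any interval $(e^{\omega+k2^{-j}},e^{\omega+(k+1)2^{-j}}]$ contained in $[2,\Lambda)$, with $j,k$ integers and $1\le2^j<4\Lambda$. Averaging over the shift $\omega\in[0,1]$ and using (\ref{ms}) with $h=2^{-j}$, we find an $\omega$ for which the sum of $\nu(J)^2$ over all cells $J$ is $O(\Lambda^{2\sigma}\ln^3\Lambda)$. Each interval $I_k$ in (\ref{Q}) is a disjoint union of $O(\ln\Lambda)$ cells and at most two end pieces of length at most $1$. Different $I_k$ use different cells. An end piece $J$ has $\nu(J)^2\ll|\nu|(J)$, so the end pieces contribute $O(\Lambda)$ in all. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{Qp}
Q\ll\Lambda^{2\sigma}\ln^4\Lambda ,
\end{equation}
and with (\ref{dQ}) this completes part (a).

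\medskip
Could a different potential with the same levels do better? Let $V\in{\cal V}_\Lambda$. The sharp Lieb--Thirring inequality \cite{LT} states that $\sum_j\kappa_j^3\le\frac3{16}\|V-\Lambda\|^2$. We have seen that $\langle\kappa^3,\rho\rangle=\frac3{16}\|w\|^2$, and clearly $\|w\|\le\Lambda\sqrt{2L}$. The triangle inequality gives
\begin{equation}\label{S}
S(\Lambda):=\sum_{p<\Lambda}(\Lambda-p)^{3/2}-\int_2^\Lambda\frac{(\Lambda-E)^{3/2}}{\ln E}\,dE
\ \le\ \frac38\,L\,\delta(V)\,\big(2\Lambda+\delta(V)\big).
\end{equation}
For ${\rm Re}\,s>1$ we have
\[
\int_2^\infty S(\Lambda)\,\Lambda^{-s-5/2}\,d\Lambda=\frac{\Gamma(s)\Gamma(5/2)}{\Gamma(s+5/2)}\,Y(s).
\]
Let $\frac12<\sigma<\Theta$, and suppose that $\Lambda^{3/2+\sigma}-S(\Lambda)$ is eventually non-negative. By (\ref{Y}), the corresponding transform of this difference has no singularity on the real half-line $s>\sigma$. Landau's theorem \cite[\S15.1]{MV} says that the transform of an eventually non-negative function is singular at its abscissa of convergence. So $Y$ would be holomorphic in ${\rm Re}\,s>\sigma$. This contradicts (\ref{Y}), since $\zeta$ has a zero there. Hence $S(\Lambda)>\Lambda^{3/2+\sigma}$ for arbitrarily large $\Lambda$, and for those $\Lambda$ eqs.~(\ref{LM}) and (\ref{S}) give $\delta(V)\gg\Lambda^\sigma$. This proves (b) when $\Theta>\frac12$. When $\Theta=\frac12$, it follows from (c).

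Part (c) has a different origin, namely the large gaps between primes. It rests on a criterion that limits the gaps in the spectrum of any potential which is not too rough on a single interval. The dyadic treatment of the WKB approximation below follows the approach of Christ and Kiselev \cite{CK}.

\begin{theorem}
Let $0<\varepsilon<1$ and $\Lambda\ge\Lambda_0(\varepsilon)$. Let $V\in L^2_{\rm loc}(\R)$ be real, and let $H$ be a self-adjoint realization of $-d^2/dx^2+V$. Suppose that on an interval $I$ of length $\ell\in[1,\Lambda]$ there is a real, absolutely continuous $U$ with $|U|\le\Lambda/4$ and
\begin{equation}\label{smooth}
\int_I\big((V-U)^2+\Lambda^{-1}U'^2\big)\,dx\le\Lambda^{3/2-\varepsilon}.
\end{equation}
Then every $E\in[\Lambda/2,\Lambda]$ outside a set of measure at most $\Lambda^{1-\varepsilon/2}$ lies within $C_0\sqrt\Lambda/\ell$ of the spectrum of $H$. The constant $C_0$ is absolute.
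\end{theorem}

To prove this, let now $q=V-U$. For $3\Lambda/8\le E\le2\Lambda$ put $k=\sqrt{E-U}$ and $\theta(x,E)=\int_{x_0}^x\big(k-q/(2k)\big)\,dy$, where $x_0$ is the left end of $I$. Write a solution of $-\psi''+V\psi=E\psi$ as
\[
\psi=k^{-1/2}(a_+e^{i\theta}+a_-e^{-i\theta}),\qquad
\psi'=ik^{1/2}(a_+e^{i\theta}-a_-e^{-i\theta}).
\]
The equation becomes
\begin{equation}\label{sys}
a_+'=\beta\,a_-,\qquad a_-'=\bar\beta\,a_+,\qquad
\beta=-\Big(\frac{U'}{4k^2}+\frac{iq}{2k}\Big)e^{-2i\theta}.
\end{equation}
Let $f=\Lambda^{-1/2}|q|+\Lambda^{-1}|U'|$, so that $\int_If^2\le2\Lambda^{1/2-\varepsilon}$. The $n$-th derivative in $E$ of the bracket in (\ref{sys}) is $O(\Lambda^{-n}f)$.

If $|x-y|\ge\Lambda^{-1/2}$, then (\ref{smooth}) and Cauchy--Schwarz bound the integral of $|q|$ between $y$ and $x$ by $\Lambda^{1-\varepsilon/2}|x-y|$. The phase $\varphi=\theta(x,E)-\theta(y,E)$ therefore satisfies $|\partial_E\varphi|\gg\Lambda^{-1/2}|x-y|$ and $|\partial_E^n\varphi|\ll\Lambda^{1/2-n}|x-y|$. Let $\chi\ge0$ be smooth, supported in $[3/8,2]$ and equal to $1$ on $[1/2,1]$. Two integrations by parts give
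\[
\Big|\int\chi(E/\Lambda)\,\beta(x,E)\overline{\beta(y,E)}\,dE\Big|
\ll\frac{\Lambda\,f(x)f(y)}{(1+\sqrt\Lambda\,|x-y|)^2},
\]
and this bound is trivial for $|x-y|<\Lambda^{-1/2}$. By Young's inequality, for every interval $J\subset I$,
\begin{equation}\label{ortho}
\int_{\Lambda/2}^\Lambda\Big|\int_J\beta\,dx\Big|^2dE\ll\sqrt\Lambda\int_Jf^2\,dx .
\end{equation}

Let ${\cal D}_j$ be the partition of $I$ into $2^j$ equal parts, for $0\le j\le n$, where now $\Lambda^2\le2^n<2\Lambda^2$. Put $\gamma=\Lambda^{-\varepsilon/5}$. By (\ref{ortho}) and Chebyshev's inequality,
\[
\sum_{J\in{\cal D}_j}\Big|\int_J\beta\,dx\Big|^2\le\gamma^2\qquad(0\le j\le n)
\]
outside a set of energies of measure $O(\Lambda^{1-3\varepsilon/5}\ln\Lambda)\le\Lambda^{1-\varepsilon/2}$. Fix $E$ outside this set. Let $T_J$ be the transfer matrix of (\ref{sys}) across $J$, and let $A_J$ be the integral over $J$ of the coefficient matrix. In the operator norm, $|A_J|=|\int_J\beta|$. Define
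\[
e_j=\sum_{J\in{\cal D}_j}|T_J-1-A_J|,\qquad d_j^2=\sum_{J\in{\cal D}_j}|T_J-1|^2 .
\]
Then $d_j\le\gamma+e_j$. If $J$ has halves $J_1,J_2$, then
\[
T_J-1=(T_{J_1}-1)+(T_{J_2}-1)+(T_{J_2}-1)(T_{J_1}-1),
\]
and so $e_j\le e_{j+1}+d_{j+1}^2$. On the finest scale the Dyson series gives $e_n\ll\sum_{J\in{\cal D}_n}(\int_Jf)^2\ll\Lambda^{-1/2}$, whence $e_n\le\gamma^2$. Downward induction now yields $e_j\le4(n-j+1)\gamma^2\le\gamma$ and $d_j\le2\gamma$.

Every interval $[x_0,x]\subset I$ consists of at most $n+1$ dyadic intervals and a part of one of the finest. Its transfer matrix is thus $1+O(\gamma\ln\Lambda)$. The solution with $(a_+,a_-)=(1,0)$ at $x_0$ therefore has $|\psi|\asymp\Lambda^{-1/4}$ and $|\psi'|\ll\Lambda^{1/4}$ throughout $I$. If $\phi$ is a fixed smooth bump rescaled to $I$, then
\[
\|(H-E)\phi\psi\|=\|2\phi'\psi'+\phi''\psi\|\ll(\sqrt\Lambda/\ell)\,\|\phi\psi\| ,
\]
and Theorem 3 follows from the spectral theorem.

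The primes violate the conclusion of this criterion. By the theorem of Westzynthius \cite[\S7.3]{MV}, for every fixed $A$ and all large $z$ there is a run of at least $Az$ consecutive integers, each with a prime factor at most $z$. Take $z=\frac\varepsilon4\ln\Lambda$. The run recurs with period $\prod_{p\le z}p\le4^z\le\Lambda^{0.35\varepsilon}$. Consider the unit intervals at the centres of its copies in $[\Lambda/2,3\Lambda/4]$. They have total length $\gg\Lambda^{1-0.35\varepsilon}$, which exceeds $\Lambda^{1-\varepsilon/2}$, and they lie at distance at least $Az/3$ from the primes. Since $A$ is arbitrary, we conclude:
\begin{quote}
$(*)$ {\em Fix $c_1>0$ and $0<\varepsilon<1$. If $\Lambda$ is large and the spectrum of $H$ below $\Lambda$ consists of primes, then (\ref{smooth}) fails on every interval of length at least $c_1\sqrt\Lambda/\ln\Lambda$, for every $U$ with $|U|\le\Lambda/4$.}
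\end{quote}
Apply this with $U=W_\Lambda$ on $I=\{W_\Lambda\le\Lambda/4\}$. By (\ref{LM}), this interval has length $\sim2\sqrt\Lambda/\ln\Lambda$, and $\Lambda^{-1}\|W_\Lambda'\|^2\le M\ll\sqrt\Lambda\ln^2\Lambda$. Hence $\|V-W_\Lambda\|^2\ge\frac12\Lambda^{3/2-\varepsilon}$ for every $V\in{\cal V}_\Lambda$. Dividing by $2L$ gives (c), and Theorem 1 is proved.

\medskip
These estimates also give a precise form to the roughness seen in \cite{vZH,Se,SZH}. Rescale the exact well to unit size by $v_\Lambda(y)=V_\Lambda(Ly)/\Lambda-1$. {\em As $\Lambda\to\infty$, the functions $v_\Lambda$ converge to $-(1-y^2)_+$ in $L^2(\R)$, and in the Sobolev space $H^\alpha(\R)$ for $0\le\alpha<1-\Theta$. Their $H^\alpha$ norms tend to infinity for every $\alpha>\frac12$.} Under the Riemann hypothesis the critical exponent is thus exactly $\frac12$.

To see the convergence, let $w_\Lambda$ be the same rescaling of $W_\Lambda$. By (\ref{LM}) it tends uniformly to $-(1-y^2)_+$. It is supported in $[-1,1]$ and has variation at most $2$, so it also converges in $H^\alpha$ for $\alpha<\frac12$. Theorem 1(a) gives $\|v_\Lambda-w_\Lambda\|\to0$. When $\Theta<1$, eqs.~(\ref{main}), (\ref{LM}) and (\ref{Qp}) give
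\[
\|v_\Lambda-w_\Lambda\|\ll\Lambda^{\Theta-1+\varepsilon},\qquad
\|(v_\Lambda-w_\Lambda)'\|\ll\Lambda^{\Theta+\varepsilon}.
\]
By interpolation, the $H^\alpha$ norm of the difference is $O(\Lambda^{\Theta-1+\alpha+\varepsilon})$.

To see the divergence, suppose that a subsequence is bounded in $H^\alpha$, where we may assume $\frac12<\alpha\le1$. It then converges uniformly, by interpolation and the Sobolev embedding, so that $|V_\Lambda|\le\Lambda/4$ on $|x|\le L/3$. Let $U(x)$ be the average of $V_\Lambda$ over $[x,x+h]$, with $h=\Lambda^{-1/2}$. On $I=[-L/4,L/4]$ the left side of (\ref{smooth}) is at most
\[
2\sup_{0<t\le h}\|V_\Lambda(\cdot+t)-V_\Lambda\|^2\ll\Lambda^2L\,(h/L)^{2\alpha}=\Lambda^{5/2-2\alpha+o(1)},
\]
which contradicts $(*)$.

We finally return to the primality test of \cite{Mu}. It needs only a finite cutoff, and we make no claim about a limit of $V_\Lambda(x)$ at fixed $x$. By $(*)$, for large $\Lambda$ the smooth well $W_\Lambda$ itself does not have the primes as its levels. It is nevertheless the correct leading approximation to a well that does, since $\delta(V_\Lambda)/\Lambda\to0$. Any correction that makes the levels exact has root-mean-square size at least $\Lambda^{1/2-\varepsilon}$. The explicit correction $V_\Lambda-W_\Lambda$ attains the exponent $\frac12$ if and only if the Riemann hypothesis is true.

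\end{document}
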